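\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ms}{\mathfrak S}
\newcommand{\dist}{\operatorname{dist}}

\title{On the length of loops in uniform meandric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two independent uniform non-crossing perfect matchings of $\{1,\dots,2n\}$, drawn on opposite sides of the real line, form a collection of loops called a uniform meandric system. Borga, Gwynne and Park conjectured that its largest loop has $n^{\alpha+o(1)}$ vertices, where $\alpha=(3-\sqrt2)/2\approx0.79$, and proved a lower bound with the graph-distance exponent, which is about $0.28$.

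We prove that, for some $c>0$, with high probability the largest loop has at least $n^{1/2+c}$ vertices, as does every loop of nearly macroscopic diameter. In the infinite system, the length of the component of the origin has an infinite moment of some order less than one. An exploration of a single loop gives the exponent $1/2$. The strict improvement comes from a surgery which shows that the loop cannot avoid the regions that it cuts off.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Meandric systems}

Intervals of vertices or of steps, such as $[1,2n]$, are understood to be sets of integers.

\begin{defn}
An \textbf{arc diagram} is a perfect matching of a set of integers whose pairs can be drawn as disjoint arcs in a half-plane. A \textbf{meandric system} of size $n$ is a pair of arc diagrams on $[1,2n]$, one in the upper half-plane and one in the lower half-plane. Its arcs form disjoint loops. We write $|\ell|$ for the number of vertices of a loop $\ell$.
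\end{defn}

Let $\ms_n$ be a uniform meandric system of size $n$. Its number of loops was studied by Goulden, Nica and Puder~\cite{GNP} and by Kargin~\cite{Kar}, and F\'eray and Th\'evenin~\cite{FT} proved that this number is asymptotic to a constant times $n$. That result concerns small loops. Large loops are harder to study, since following one requires alternating many times between the two diagrams.

Kargin~\cite{Kar} proved a lower bound of order $\log n$ for the size of the largest loop, and his simulations indicated a power of $n$ close to $4/5$. Borga, Gwynne and Park~\cite{BGP} considered the planar map $\mathcal M_n$ formed by the arcs and the real line. They conjectured that $\mathcal M_n$ and its loops converge to $\sqrt2$-Liouville quantum gravity (LQG) with an independent conformal loop ensemble CLE$_6$. This led them to predict
\begin{equation}\label{eq-conj}
\max_{\ell\in\ms_n}|\ell|=n^{\alpha+o(1)},\qquad \alpha=\tfrac12(3-\sqrt2)\approx0.7929 .
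\end{equation}
They also proved that with high probability some loop has graph-distance diameter $n^{1/d-o(1)}$, where $d$ is the dimension of $\sqrt2$-LQG and $0.275<1/d<0.282$. Hence the largest loop has at least $n^{1/d-o(1)}$ vertices. As they observed after~\cite[Corollary 1.6]{BGP}, a larger exponent requires a reason for loops to be much longer than geodesics. More recent work includes a numerical study of crossing events~\cite{Wei} and results on directed distances in $\mathcal M_n$~\cite{BGW}.

In this paper we prove a lower bound with an exponent strictly greater than $1/2$.

\subsection{Long loops in finite meandric systems}

\begin{thm}\label{thm-largest}
There is $c>0$ such that, outside an event whose probability decays faster than every negative power of $n$, the system $\ms_n$ has a loop with at least $n^{1/2+c}$ vertices.
\end{thm}

The diameter of $\mathcal M_n$ is $n^{1/d+o(1)}$ with high probability~\cite[Proposition 1.4]{BGP}. The next result therefore says that all loops of nearly macroscopic diameter are long.

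\begin{thm}\label{thm-every}
There is $c>0$ such that, with probability $1-O(n^{-5})$, every loop of $\ms_n$ with $\mathcal M_n$-graph-distance diameter at least $n^{1/d-c}$ has at least $n^{1/2+c}$ vertices.
\end{thm}

The value $1/2$ is a natural threshold. The two trees dual to the arc diagrams have branches with length of order $n^{1/2}$. Theorem~\ref{thm-every} says that macroscopic loops are polynomially longer than these branches, which in turn are polynomially longer than geodesics. This is consistent with the conjecture of~\cite{BGP}, in which the branches become SLE$_2$-type curves and the loops become SLE$_6$-type curves.

We do not prove~\eqref{eq-conj} or convergence to CLE$_6$. The constant $c$ supplied by our argument is very small, and we have not computed it.

\subsection{The loop through the origin in the infinite system}

The \textbf{uniform infinite meandric system (UIMS)} was introduced in~\cite{CKST} and is the local limit of $\ms_n$~\cite{FT}. To construct it, take two independent i.i.d.\ sequences of fair opening and closing parentheses indexed by $\ZZ$, and let the arcs of each diagram join matching parentheses. Let $\ell_0$ be the component of the origin, with $|\ell_0|=\infty$ if it is an infinite path.

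\begin{thm}\label{thm-origin}
There is $c>0$ such that $\PP[|\ell_0|\ge k]\ge k^{-1+c}$ for all large $k$. In particular, $\EE[|\ell_0|^{1-c}]=\infty$.
\end{thm}

The bound in~\cite[Theorem 1.9]{BGP} is $k^{-(d-1)-o(1)}$, which is summable. Meandric systems can be viewed as a percolation model~\cite[Section 2]{BGP}, and Theorem~\ref{thm-origin} is then an analog of the divergence of the mean cluster size at criticality. In finite volume, Theorem~\ref{thm-largest} shows that the loop through a uniform vertex of $\ms_n$ has expected size at least a positive power of $n$. None of our arguments depends on whether the UIMS has an infinite path.

The proofs have three parts. In Section~\ref{sec-explore} we reveal a loop one arc at a time. The revealed arcs cut the two half-planes into faces, and we show that travelling a distance $r$ along the line costs about $\sqrt r$ steps in faces of size about $r$ or more. This gives the exponent $1/2$. In Section~\ref{sec-medium}, which is the main part of the paper, we show that steps in large faces are accompanied by a comparable number of steps in somewhat smaller faces. In Section~\ref{sec-scales} we multiply these gains over the scales.

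Several of the ideas have precedents. The exploration is a peeling process in the spirit of~\cite{Ang}, and its splitting rule is a discrete form of the one in~\cite{AP}. The product formula~\eqref{eq-product} appears for complete loops in~\cite[Section 4]{FT}. The surgery is a multi-valued map argument of the kind used for pattern theorems~\cite{Kes}. Improving an exponent by gaining a constant factor at many scales is the strategy of~\cite{AB}, and our bookkeeping resembles the local entropy averages of~\cite{HS}. LQG enters only through two diameter estimates of~\cite{BGP}, quoted in Section~\ref{sec-proofs}.

\section{Exploring a strand of the UIMS}\label{sec-explore}

We work in the UIMS until Section~\ref{sec-proofs}. Until then, $c$ and $C$ denote positive universal constants which may change from line to line.

\subsection{Faces and the law of a step}

The \textbf{type} of an arc is upper or lower. Choose $x_0\in\ZZ$ and a type. The \textbf{exploration} from $x_0$ reveals the arc of this type at $x_0$, then the arc of the opposite type at its other endpoint $x_1$, and so on. It ends if it returns to $x_0$. A \textbf{strand} is a finite initial part of an exploration.

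Before step $\sigma$, the \textbf{history} is $(x_0,\dots,x_{\sigma-1})$, its entries are the \textbf{visited} vertices, and $x_{\sigma-1}$ is the \textbf{tip}. We say that step $\sigma$ \textbf{lands} at $x_\sigma$.

An integer is \textbf{free} for a given type if it is not an endpoint of a revealed arc of that type. These arcs cut their half-plane into regions. A \textbf{face} is the set of free integers on the boundary of one region. Exactly one face of each type is infinite. For two points in the same face, $\dist$ denotes their distance in the cyclic order of that face, or in its linear order if it is infinite. Distance along the line is always written with absolute values. We use the following elementary facts.
\begin{itemize}
\item As the exploration proceeds, faces only split and shrink, and distances within them do not increase. Also, $\dist(p,p')\le|p-p'|$.
\item An interval of unvisited integers lies in a single face of each type, and its points are consecutive in that face.
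\item Parity alternates along a face, since every arc joins integers of opposite parity.
\item If $p$ is in the same face as the tip, there is a visited vertex $x$ with
\begin{equation}\label{eq-near}
|p-x|\le\dist(p,\text{tip}).
\end{equation}
Indeed, a walk in the face from $p$ to the tip follows consecutive integers until it meets a visited vertex.
\end{itemize}

Put $w(2k)=4^{-k}\operatorname{Cat}_k$, where $\operatorname{Cat}_k$ is the Catalan number, and put $w(\infty)=1$. Then $w(2k)\asymp(k+1)^{-3/2}$. A given non-crossing family of arcs is present exactly when its endpoints carry the correct parentheses and the parentheses in each finite face form a balanced word. Hence a history $H$ with $t$ arcs has probability
\begin{equation}\label{eq-product}
\PP[H]=4^{-t}\prod_{F}w(|F|),
\end{equation}
where the product runs over the faces of both types.

Step $\sigma$ is taken \textbf{in} the face of its own type which contains the tip. Let $N_\sigma$ be the number of points of this face; it is determined by the history before the step. The \textbf{size} of the step is $D_\sigma=\dist(x_{\sigma-1},x_\sigma)$, measured in this face. The step replaces the face by two faces with $D_\sigma-1$ and $N_\sigma-D_\sigma-1$ points. By~\eqref{eq-product}, the conditional probability of landing at a specified point at odd distance $D\le N_\sigma/2$ is
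\begin{equation}\label{eq-step}
\frac{w(D-1)\,w(N_\sigma-D-1)}{4\,w(N_\sigma)}\asymp D^{-3/2}.
\end{equation}
The constants are uniform in $N_\sigma\le\infty$.

\subsection{Estimates for the exploration}

Let $V_t(r)$ be the number of integers $p$ with $\min_{\sigma\le t}|p-x_\sigma|\le r$, and put $g(x)=\min\{1,\sqrt x\}$.

\begin{lem}\label{lem-volume}
There is a universal $C_0\ge1$ such that the following holds with probability $1-O(n^{-8})$. For every exploration started in $[1,2n]$, every time $t$ up to its end, and every integer $r\in[1,n]$,
\begin{equation}\label{eq-volume}
V_t(r)\le C_0\Big(\sqrt r\sum_{\sigma\le t}g(N_\sigma/r)+r\log n\Big).
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{eq-near}, step $\sigma$ increases $V(r)$ by at most $3rY_\sigma$, where $Y_\sigma=\min\{D_\sigma/(3r),1\}$. By~\eqref{eq-step}, the conditional mean $\overline Y_\sigma$ of $Y_\sigma$ is at most $Cr^{-1/2}g(N_\sigma/r)$. Since $e^y\le1+2y$ on $[0,1]$, the process $\exp\sum_{\sigma\le t}(Y_\sigma-2\overline Y_\sigma)$ is a supermartingale. It ever exceeds $n^{10}$ with probability at most $n^{-10}$. Take a union bound over the $4n$ explorations and the $n$ values of $r$.
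\end{proof}

Bounding $g$ by $1$ in~\eqref{eq-volume} would already give our theorems with exponent $1/2-o(1)$. To do better we must show that $g(N_\sigma/r)$ is small for most steps. The next lemma limits the activity near a given point.

\begin{lem}\label{lem-point}
Condition on any history, and let $z\in\ZZ$ and $r\ge1$.
\begin{enumerate}[$(a)$]
\item The expected number of future steps taken in a face containing $z$, with $N_\sigma\ge r$ and $\dist(x_{\sigma-1},z)\le r$, is at most $C\sqrt r$.
\item The probability that a future step of size at least $r$ lands at $z$ is at most $C/r$.
\item The sum of $\dist(x_{\sigma-1},z)^{-1/2}$ over the future steps taken in a face containing $z$, with $N_\sigma\ge r$ and $1\le\dist(x_{\sigma-1},z)\le r/10$, has expectation at most $C$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat each type separately. Consider a step counted in $(a)$. If $N_\sigma\ge10r$, call it a success if it lands beyond $z$ with size in $(r,3r]$. Afterwards $z$ is either not free or in a face with fewer than $3r$ points. If $N_\sigma<10r$, call it a success if $D_\sigma\ge N_\sigma/4$. Both new faces then have at most $3N_\sigma/4$ points. Each counted step is a success with conditional probability at least $c/\sqrt r$, and only a bounded number of successes can occur. This proves $(a)$.

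By $(a)$ and~\eqref{eq-step}, the probability in $(b)$ is at most $C\sum_{i\ge0}(2^ir)^{1/2}(2^ir)^{-3/2}\le C/r$.

For $(c)$, a counted step at distance $\rho$ from $z$ has conditional probability at least $c/\sqrt\rho$ of leaving $z$ in a face with fewer than $3\rho<r$ points. No later step of this type is then counted.
\end{proof}

\section{Existence of steps in faces of intermediate size}\label{sec-medium}

Given $J$ and $\Lambda$, call step $\sigma$ \textbf{big} if $N_\sigma\ge J$ and \textbf{medium} if $J/\Lambda\le N_\sigma<J$. These words refer to the face in which the step is taken, and not to its size $D_\sigma$. The goal of this section is the following estimate.

\begin{prop}\label{prop-medium}
For every $B\ge1$ and $q\in(0,1)$ there are $\Lambda>1$ and $\eta>0$ with the following property. Let $J$ be sufficiently large, let $K\ge J/\eta$, and condition on any history with $t$ steps. Let $E$ be the event that the exploration continues up to some time $t'>t$ such that
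\begin{enumerate}[$(i)$]
\item at least $K$ steps in $(t,t']$ are big;
\item at most $\eta K$ steps in $(t,t']$ are medium;
\item $V_{t'}(r)\le BK\sqrt r$ for every integer $r\in[J/\Lambda,J]$.
\end{enumerate}
Then $E$ has conditional probability at most $q$.
\end{prop}

We first describe the idea. Suppose that a step in a big face lands at a point $y$ far from all visited vertices. On one side of the new arc lies a medium face, and on the other lies what remains of the big face. For some time, the picture near $y$ is attached to the rest of the strand by arcs of only one type. We call such a picture a plug. A plug can be slid along the boundary of the big face, at a bounded cost in probability. If the tip is near the plug in the big face, a suitable slide puts the tip in a medium face. So it is enough to show that a positive proportion of the big steps are taken near plugs of their own type. Condition $(iii)$ ensures that the strand cannot simply abandon its plugs. The remaining danger is that the steps near a plug are all of the opposite type, and we exclude this by comparing several scales.

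Throughout this section all probabilities are conditional on the given history, and we assume for contradiction that $\PP[E]>q$. We choose constants in the order
\[
Q,\quad L,\quad\gamma,\quad\Lambda,\quad\eta .
\]
Each depends on $B$, $q$ and the earlier ones. The integers $Q,L$ and the number $\Lambda$ are large, while $\gamma$ and $\eta$ are small. For $1\le i\le L$ set
\begin{gather*}
u_i=4^i\lceil J/\Lambda\rceil,\qquad v_i=Qu_i,\qquad j_i=Q^2u_i,\\
R_0=Q^3u_L,\qquad R=Q^4u_L,\qquad R_1=\lfloor J/100\rfloor .
\end{gather*}
We require $Q\ge100$, $R\le R_1/100$ and $\sqrt{u_1}\ge Q$. We drop the index $i$ when it is fixed.

Call a step $\sigma>t$ \textbf{active} if the steps in $(t,\sigma)$ include fewer than $K$ big steps and at most $\eta K$ medium steps, and $(iii)$ holds at time $\sigma-1$. This is determined before the step. The active steps form a finite initial segment of the steps after $t$. At most $K$ of them are big and at most $2\eta K$ are medium. On $E$ exactly $K$ are big, so
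\begin{equation}\label{eq-big}
\EE[\#\{\text{active big steps}\}]\ge qK.
\end{equation}

\subsection{Plugs}

\begin{defn}
A \textbf{plug of scale $i$} is an active big step $e$, of size in $[j_i,2j_i]$, whose landing point $y$ satisfies $|y-x|>v_i$ for every previously visited vertex $x$.
\end{defn}

Let $P_i$ be the expected number of plugs of scale $i$. By~\eqref{eq-step} and~\eqref{eq-big}, the expected number of active big steps of size in $[j,2j]$ is at least $cqK/\sqrt j$. At most $BK\sqrt v$ integers come within $v$ of a visited vertex before some active step. Apply Lemma~\ref{lem-point}$(b)$ to each such integer, from the first time at or after $t$ when it has this property. The expected number of these steps which fail to be plugs is then at most $CBK\sqrt v/j=CBK/\sqrt{Qj}$. For large $Q$ we obtain
\begin{equation}\label{eq-plugs}
P_i\ge cqK/\sqrt{j_i}.
\end{equation}

Fix a plug $e$. Its \textbf{margins} are the intervals $(y-4u,y-u)$ and $(y+u,y+4u)$. Just after step $e$ they lie in the two faces created by that step. One of these has fewer than $2j$ points and the other has at least $J/2$ points. Let $z\in\{y-2u,y+2u\}$ be in the larger one. Let $S$ be the set of points of this face at distance at most $R_0$ from $z$. Before step $e$, all points of $S$ were at distance at most $2R_0$ from the tip.

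Call an integer $p$ \textbf{inner} if $|p-y|\le2u$, and \textbf{outer} otherwise. At any time from step $e$ on, define the following.
\begin{itemize}
\item $a$ is the maximum of $|x-y|$ over inner visited vertices $x$.
\item $m$ is the minimum of $v$ and of $|x-y|$ over outer visited vertices $x$.
\item $S'$ is the set of points of $S$ which still share a face of the type of $e$ with $z$.
\item $\chi$ is $1$ if some step after $e$ has had size at least $u$ and an inner endpoint, and is $0$ otherwise.
\end{itemize}
The \textbf{damage} of the plug is
\begin{equation}\label{eq-damage}
f=\frac au+\frac{\log(v/m)}{\log(Q/4)}+\frac{2|S\setminus S'|}{|S|}+\chi .
\end{equation}
It starts at $0$ and is non-decreasing. While $f<1$, we have $a<u$, $m>4u$, $|S'|\ge R_0$ and $\chi=0$. In particular, the margins are unvisited.

A plug is \textbf{live} from its creation until it is either broken or saturated. It is \textbf{broken} when $f\ge1$. A live plug \textbf{owns} every active big step of the opposite type which is taken from an inner vertex. It is \textbf{saturated} once it owns $\lceil\sqrt u/Q\rceil$ steps. We follow plugs only up to the last active step, and call those which are still live after it \textbf{idle}.

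\begin{defn}
An active big step is \textbf{good for} a plug $e$ if $e$ is live before the step, they have the same type, and the step is taken in the face containing $z$ with $\dist(\text{tip},z)\le R$. A step is \textbf{good} if it is good for a plug of some scale $i\le L$. Let $G$ be the expected number of good steps.
\end{defn}

Whether a step is good is determined before it is taken. Hence~\eqref{eq-step} gives
\begin{equation}\label{eq-goodplug}
\EE[\#\{\text{plugs of scale $i$ which are themselves good steps}\}]\le CG/\sqrt{j_i}.
\end{equation}

\begin{lem}\label{lem-structure}
While $f<1$, both margins lie in the same face of the type opposite to $e$. Moreover, a face of either type which contains an inner point either contains a margin or has fewer than $u$ points.
\end{lem}

\begin{proof}
Both statements hold just after $e$. Consider a later step after which $f<1$. If it separates the margins, it has an inner endpoint and size at least $u$, contradicting $\chi=0$. Suppose instead that it splits a face containing a margin, and that one of the new faces contains an inner point but no margin. The new arc has an endpoint between this point and the margin. That endpoint is inner, so the step has size less than $u$, and one new face has fewer than $u$ points. This cannot be the face containing the margin.
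\end{proof}

\begin{lem}\label{lem-broken}
The expected number of broken plugs of scale $i$ is at most
\[
\frac{CP_i}{\log Q}+\frac{C(RG+J\eta K)}{u_i^{3/2}} .
\]
\end{lem}

\begin{proof}
We bound the expected total increase of $f\wedge1$, summed over plugs, during active steps before which the plug is live. By Lemma~\ref{lem-structure}, only a step in a face containing a margin can change $f$.

We claim that each such step increases $f\wedge1$ by at most $C/\sqrt u$ in conditional expectation. Its size $D$ is at least $u$ with probability at most $C/\sqrt u$. Suppose that $D<u$. The intervals $(y+a,y+m)$ and $(y-m,y-a)$ are unvisited, so a landing in either one is within $D$ of an end of that interval. Thus $a$ increases by at most $D$ and $m$ decreases by at most $D$. The point $z$ stays in the larger new face, so $S'$ loses at most $D+1$ points. Hence $f$ increases by at most $CD/u$. The claim follows from~\eqref{eq-step}.

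Every face containing a margin has at least $J/\Lambda$ points. The margin not containing $z$ lies in a face of the type of $e$ with fewer than $2j$ points. So a big step which can change $f$ is taken in a face containing $z$. There are four cases.

\medskip\noindent\textit{Medium steps and good steps.}
Plugs of the same scale have disjoint margins. A medium step can therefore damage at most $CJ/u$ of them, and a step can be good for at most $CR/u$ of them. By the claim, these steps contribute at most $C(J\eta K+RG)/u^{3/2}$ in total.

\medskip\noindent\textit{Owned steps.}
By the claim, these contribute at most $C/Q$ for each plug.

\medskip\noindent\textit{Big steps with $\dist(\text{tip},z)>R$.}
Such a step can change $f$ only by landing in $S\cup(y-v,y+v)$, in which case its size is at least $R/2$. By Lemma~\ref{lem-point}$(b)$, this ever happens with probability at most $CR_0/R=C/Q$ for each plug.

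\medskip\noindent\textit{Big steps of the opposite type from an outer tip, with $\rho:=\dist(\text{tip},z)\le R$.}
Here $\rho\ge m-2u\ge m/2$. The damage changes only if the step lands at a point $p$ with $b:=|p-y|<m$. Its size is then at least $\max\{(m-b)/2,\rho-2m\}$. The increase of $f\wedge1$ is at most
\[
\frac{\log(m/(b\vee1))}{\log(Q/4)} .
\]
For outer $p$ this follows from~\eqref{eq-damage}. For inner $p$ it holds because $1-f\le\log(m/4u)/\log(Q/4)$ before the step. The conditional expected increase is thus at most
\[
\frac C{\log Q}\sum_{b=0}^{m-1}\log\Big(\frac m{b\vee1}\Big)\max\{m-b,\rho-2m\}^{-3/2}\le\frac C{\sqrt\rho\,\log Q},
\]
as one sees by treating $\rho\le4m$ and $\rho>4m$ separately. By Lemma~\ref{lem-point}$(c)$ with $r=J$, these steps contribute at most $C/\log Q$ for each plug.
\end{proof}

\subsection{Many steps are good}

\begin{lem}\label{lem-good}
We can choose $Q$, $L$ and $\gamma$, depending only on $B$ and $q$, so that $G\ge\gamma K$ whenever $\Lambda$ is large and $\eta$ is sufficiently small in terms of $\Lambda$.
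\end{lem}

\begin{proof}
Suppose that $G<\gamma K$.

\medskip\noindent\textit{\underline{Step 1:} Few plugs are idle.}
Let $e$ and $e'$ be idle plugs of the same type and scale, with $e'$ the later one. Suppose that their final sets $S'$ share a point $p$. Just before step $e'$, the point $p$ is in the same face as the tip and as $z(e)$, at distances at most $2R_0$ and $R_0$ respectively. So $e'$ is good for $e$.

It follows that the idle plugs of a given type and scale which are not good steps have disjoint sets $S'$. Each of these sets has at least $R_0$ points. By~\eqref{eq-near}, each such point is within $2R_0$ of a vertex visited before an active step. Using $(iii)$ and~\eqref{eq-goodplug}, the expected number of idle plugs of scale $i$ is at most
\[
\frac{CBK}{\sqrt{R_0}}+\frac{C\gamma K}{\sqrt{j_i}}\le C\Big(\frac B{\sqrt Q}+\gamma\Big)\frac K{\sqrt{j_i}} .
\]

\noindent\textit{\underline{Step 2:} Each scale owns a positive proportion of the steps.}
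Compare this bound and Lemma~\ref{lem-broken} with~\eqref{eq-plugs}. Take $Q$ large in terms of $B$ and $q$. For any $L$, take $\gamma$ small in terms of $q,Q,L$, noting that $R/u_i\le4^LQ^4$. Finally take $\eta$ small, noting that $J/u_i\le\Lambda$. The expected numbers of idle and of broken plugs of scale $i$ are then each at most $P_i/4$. So the expected number of saturated plugs is at least $P_i/2$.

Let $O_i$ be the set of steps owned by plugs of scale $i$. Two such plugs have no inner point in common. Therefore
\begin{equation}\label{eq-owned}
\EE|O_i|\ge\frac{P_i}2\cdot\frac{\sqrt{u_i}}Q\ge\frac{cqK}{Q^2}.
\end{equation}

\noindent\textit{\underline{Step 3:} Different scales own different steps.}
Suppose that a step is owned by $e$ and $e'$, of scales $i>i'$ and with landing points $y$ and $y'$. These plugs have the same type, and $|y-y'|<u_i+u_{i'}<2u_i$. Since no vertex within $v_i$ of $y$ was visited before $e$, the plug $e'$ comes after $e$. The plug $e$ is live before step $e'$, and this step is taken in a big face containing the point $y'$, which is inner for $e$. By Lemma~\ref{lem-structure} this face contains a margin of $e$, necessarily the one containing $z(e)$. The tip is at distance at most $2j_{i'}+4u_i\le R$ from $z(e)$. Hence $e'$ is good for $e$.

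By~\eqref{eq-goodplug}, it follows that
\[
\EE|O_i\cap O_{i'}|\le\lceil\sqrt{u_{i'}}/Q\rceil\cdot C\gamma K/\sqrt{j_{i'}}\le C\gamma K .
\]
There are at most $K$ active big steps. Bonferroni's inequality and~\eqref{eq-owned} now give
\[
K\ge\EE\Big|\bigcup_{i\le L}O_i\Big|\ge\frac{LcqK}{Q^2}-CL^2\gamma K .
\]
This is impossible if we choose $L\ge2Q^2/(cq)$ and then take $\gamma$ small enough.
\end{proof}

We also need room into which a plug can be moved. Call an active big step \textbf{crowded} if, among the points of its face at distance at most $2R_1$ from the tip, more than $R_1/10$ lie within $4u_L$ of a visited vertex along the line. At most $BK\sqrt{4u_L}$ integers come this close to a visited vertex before some active step. Applying Lemma~\ref{lem-point}$(a)$ to each of them, as in the proof of~\eqref{eq-plugs}, gives
\begin{equation}\label{eq-crowded}
\EE[\#\{\text{crowded steps}\}]\le CBK\sqrt{u_L/R_1}\le\gamma K/2 ,
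\end{equation}
provided that $\Lambda$ is large enough. We now fix $\Lambda$.

\subsection{Sliding a plug}

For $\sigma>t$, let $\mathcal G_\sigma$ be the set of histories with $\sigma-1$ steps for which step $\sigma$ is good and not crowded. Let $\mathcal T_\sigma$ be the set of histories with $\sigma-1$ steps for which $N_\sigma\in[R_1/2,3R_1]$, and for which at most $\eta K+2R_1$ steps $s\in(t,\sigma)$ have $N_s\in[R_1/2,3R_1]$. All histories here extend the given one. Those in $\mathcal T_\sigma$ need not consist of active steps.

\begin{lem}\label{lem-slide}
There is $\kappa>0$, depending only on $Q,L,\Lambda$, such that $\PP[\mathcal T_\sigma]\ge\kappa\,\PP[\mathcal G_\sigma]$ for every $\sigma>t$.
\end{lem}

\begin{proof}
Let $H\in\mathcal G_\sigma$, and let $e$ be the earliest plug for which step $\sigma$ is good. We describe the construction when $e$ is upper and $z=y+2u$; the other cases are symmetric.

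\medskip\noindent\textit{\underline{Step 1:} The possible destinations.}
Let $W=(y-4u,y+4u)$. Its visited vertices lie between the margins, and the first to be visited was $y$, after time $t$. By Lemma~\ref{lem-structure}, no revealed lower arc has exactly one endpoint in $W$. Call a revealed upper arc with exactly one endpoint in $W$ a \emph{cord}. The arc of $e$ is a cord.

Let $\beta^-$ and $\beta^+$ be the cords with the leftmost and rightmost endpoints in $W$; they may coincide. They bound the upper faces $F^-$ and $F^+$ which contain the left and right margins. We have $u\le|F^-|<2j$ and $|F^+|\ge J$, and the tip belongs to $F^+$.

View the line together with $\infty$ as a circle. List the points of $F^+$ by starting at the endpoint of $\beta^+$ in $W$ and moving to the right until we reach its other endpoint. The point $z$ is among the first $3u$ entries, so the tip is among the first $R+3u$ or the last $R$ entries. If the tip is near the start of the list and is not in $W$, choose the forward direction of the list. Otherwise choose the backward direction, continuing cyclically from its first entry to its last.

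A \emph{destination} is a point $y'\in F^+$ which lies at distance between $R_1$ and $2R_1$ from the tip in the chosen direction, has the parity of $y$, and is such that $W'=W+(y'-y)$ is unvisited. Since step $\sigma$ is not crowded, there are at least $R_1/4$ destinations. For each of them, $W'$ is a subset of $F^+$ disjoint from $W$. Define $H'$ by translating every vertex of $H$ in $W$ by $y'-y$.

\medskip\noindent\textit{\underline{Step 2:} $H'$ is a history of comparable probability.}
The translation preserves parity and does not affect the first $t$ steps. Arcs with both endpoints in $W$ are moved into an unvisited interval, so they cause no crossings. An upper arc with no endpoint in $W$ does not separate $W'$ from $W$, because $W'\subset F^+$. It therefore crosses no moved cord. Finally, no cord has an endpoint on the part of the circle running to the right from $W$ to $W'$. So the cyclic order of the endpoints of the cords is unchanged. Thus $H'$ is a possible history.

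Among the upper faces, only $F^-$ and $F^+$ change size. Call their replacements $\widetilde F^-$ and $\widetilde F^+$. The points of the list which lie between $W$ and $W'$ pass to $\widetilde F^-$, and those after $W'$ belong to $\widetilde F^+$. The points of $F^\pm\cap W$ are translated into $\widetilde F^\pm$, and the vacated interval $W$ belongs to $\widetilde F^-$. In the forward case the tip is now in $\widetilde F^-$, and in the backward case it is in $\widetilde F^+$. In either case, its face has between $R_1/2$ and $3R_1$ points. The other of these two faces has between $|F^+|-3R_1$ and $|F^+|$ points.

At most two lower faces change size: the face containing the margins gains at most $2u$ points, and the face containing $W'$ loses the same number. Each has at least $6u-2$ points in $H$, so its size changes by a factor of at most $2$. It follows from~\eqref{eq-product} that
\begin{equation}\label{eq-ratio}
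\PP[H']\ge c\,(u_1/R_1)^{3/2}\,\PP[H].
\end{equation}

\noindent\textit{\underline{Step 3:} $H'$ belongs to $\mathcal T_\sigma$.}
Up to and including step $e$, the numbers $N_s$ are the same for $H$ and $H'$. At each later time, the description of Step 2 applies to the truncated histories. So face sizes agree up to a factor of $2$, except for the two upper faces which contain $\widetilde F^-$ and $\widetilde F^+$. One of these always has more than $3R_1$ points. The other contains the final face of the tip, and it loses at least two points whenever a step is taken in it. Hence at most $2R_1$ steps are taken in it while it has at most $3R_1$ points.

Every other step $s\in(t,\sigma)$ with $N_s\in[R_1/2,3R_1]$ in $H'$ has $N_s\in[R_1/4,6R_1]$ in $H$, and so is medium in $H$. There are at most $\eta K$ such steps, since step $\sigma$ is active for $H$. Thus $H'\in\mathcal T_\sigma$.

\medskip\noindent\textit{\underline{Step 4:} Counting preimages.}
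Given $H'$, there are $2L$ choices for the scale of $e$ and the side of $z$. The point $y'$ is the first visited vertex in $(y'-4u,y'+4u)$, and vertices with this property are at least $4u$ apart. Moreover, one of the translated margins lies in the face of the tip, which has at most $3R_1$ points. So there are at most $CR_1/u$ choices for $y'$.

Once $y'$ is known, list $\widetilde F^-$ starting from the endpoint of the moved cord $\beta^-$ which is outside $W'$. The original point $y$ is among the first $2j+8u$ entries. The triple $(H',y',y)$ and the scale determine $H$. Therefore each $H'$ arises from at most $CLQ^2R_1$ pairs $(H,y')$.

Each $H$ has at least $R_1/4$ destinations. Summing~\eqref{eq-ratio} over all pairs $(H,y')$ gives
\[
\PP[\mathcal T_\sigma]\ge\frac{c\,(u_1/R_1)^{3/2}}{LQ^2}\,\PP[\mathcal G_\sigma].
\]
Since $u_1/R_1\ge1/\Lambda$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-medium}]
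Lemma~\ref{lem-good} and~\eqref{eq-crowded} give $\sum_\sigma\PP[\mathcal G_\sigma]\ge\gamma K/2$. On the other hand, by definition, an exploration can pass through $\mathcal T_\sigma$ for at most $\eta K+2R_1+1\le2\eta K$ values of $\sigma$. By Lemma~\ref{lem-slide},
\[
\kappa\gamma K/2\le\sum_\sigma\PP[\mathcal T_\sigma]\le2\eta K .
\]
Neither $\kappa$ nor $\gamma$ depends on $\eta$. Taking $\eta<\kappa\gamma/4$ contradicts the assumption $\PP[E]>q$.
\end{proof}

\section{Bounding lengths via a multi-scale argument}\label{sec-scales}

Let $I$ be an interval of steps of a strand. We regard $I$ as a strand in its own right. For $\sigma\in I$, let $N_\sigma(I)$ be the size of the face in which step $\sigma$ is taken when the exploration is started at the beginning of $I$. Starting later reveals fewer arcs, so
\begin{equation}\label{eq-monotone}
N_\sigma(I)\le N_\sigma(I')\qquad\text{whenever }\sigma\in I'\subset I .
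\end{equation}
Define
\[
\Phi(I)=\sum_{\sigma\in I}g\Big(N_\sigma(I)/\sqrt{|I|}\Big).
\]
We have $1\le\Phi(I)\le|I|$, and~\eqref{eq-monotone} shows that $\Phi$ is subadditive when an interval is split in two. Let $T=2^h$ be the power of $2$ in $(n^{1/4}/2,n^{1/4}]$.

\begin{prop}\label{prop-decay}
There is $\varepsilon>0$ such that, with probability $1-O(n^{-8})$, every strand $I$ with $T$ steps and with all vertices in $[1,2n]$ satisfies $\Phi(I)\le T^{1-\varepsilon}$.
\end{prop}

If $\Phi(I)$ is nearly as large as possible, then at most places and most scales $\Phi$ is nearly additive and evenly spread. We use this to find one starting point from which the event of Proposition~\ref{prop-medium} occurs at many scales. Since $q$ in that proposition is arbitrary, this is unlikely enough for a union bound over starting points.

\subsection{Proof of Proposition~\ref{prop-decay}}

Let $\Lambda$ and $\eta$ be given by Proposition~\ref{prop-medium} for $B=10C_0$ and $q=2^{-164}$. Fix an integer $A\ge10$ with $2^{A/2}\ge\Lambda$, and put $\delta=2^{-A}\min\{\eta,1\}/100$.

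\medskip\noindent\textit{\underline{Step 1:} A regularity event.}
Consider one exploration. For an integer $k\in[h/2,h]$, put $t=2^k$ and $J=\sqrt t$, and let $K$ be the number of big steps in $(t/2,t]$. Let $E_k$ be the event that the exploration has at least $2t$ steps, that $K\ge t^{0.9}$, and that $(i)$--$(iii)$ of Proposition~\ref{prop-medium} hold with $t'=2t$.

The number $K$ is determined at time $t$, and $E_k$ is determined at time $2t$. For large $n$, Proposition~\ref{prop-medium} bounds the conditional probability of $E_k$, given the first $t$ steps, by $q$. The probability that at least $h/4$ of these events occur is therefore at most $2^hq^{h/4}=2^{-40h}=O(n^{-10})$.

Hence with probability $1-O(n^{-8})$, the conclusion of Lemma~\ref{lem-volume} holds and every exploration started in $[1,2n]$ has fewer than $h/4$ of the events $E_k$. We work on this event, and suppose that a strand $I$ as in the statement has $\Phi(I)>T^{1-\varepsilon}$.

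\medskip\noindent\textit{\underline{Step 2:} Choosing a starting point.}
With the meandric system fixed, choose random nested intervals $I=I_h\supset I_{h-1}\supset\dots\supset I_0$ as follows. Given $I_k$, let $I_{k-1}$ be one of its two halves, chosen with probability proportional to $\Phi$. In this step, probabilities refer only to these choices.

For a dyadic subinterval $U$ of $I$ with halves $U'$ and $U''$, let $\operatorname{Ent}(U)$ be the entropy in bits of the choice between them, and put
\[
b(U)=\log_2\frac{\Phi(U')+\Phi(U'')}{\Phi(U)}+\big(1-\operatorname{Ent}(U)\big).
\]
Both terms are non-negative. If $b(U)$ is small, then $\Phi(U')/\Phi(U)$ and $\Phi(U'')/\Phi(U)$ are close to $1/2$. Let $X_k=\log_2(|I_k|/\Phi(I_k))\ge0$. A direct calculation gives $\EE[X_k-X_{k-1}\mid I_k]=b(I_k)$. Since $X_0=0$ and $X_h\le\varepsilon h$,
\begin{equation}\label{eq-entropy}
\sum_{k=1}^h\EE\,b(I_k)\le\varepsilon h,\qquad \EE X_k\le\varepsilon h\quad\text{for every }k.
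\end{equation}

There is $\beta>0$, depending only on $A$ and $\delta$, with the following property. Suppose that
\begin{equation}\label{eq-flat}
\EE\Big[\sum_{i=k-A+1}^{k+A}b(I_i)\,\Big|\,I_{k+A}\Big]\le\beta .
\end{equation}
Then, writing $\rho=\Phi(I_{k+A})/|I_{k+A}|$,
\begin{equation}\label{eq-even}
(1-\delta)\rho|U|\le\Phi(U)\le(1+\delta)\rho|U|\quad\text{for all dyadic }U\subset I_{k+A}\text{ with }|U|\ge2^{k-A},
\end{equation}
and all choice probabilities in these $2A$ generations lie in $[1/3,2/3]$. Indeed, by induction down the generations, each interval which is split is reached with conditional probability at least $3^{-2A}$, and so has $b\le3^{2A}\beta$.

Call $k\in[h/2,h-A]$ \emph{regular} if~\eqref{eq-flat} holds, if $\rho\ge T^{-1/100}$, and if $I_0$ is not among the last $2^{k+1}$ steps of $I_{k+A}$. By~\eqref{eq-entropy} and Markov's inequality, the expected number of $k$ for which~\eqref{eq-flat} fails is at most $2A\varepsilon h/\beta$. For each $k$, the second condition fails with probability at most $100\varepsilon$. Given~\eqref{eq-flat}, the third fails with probability at most $2(2/3)^A<1/20$. For small $\varepsilon$ and large $n$, the expected number of regular $k$ is therefore at least $h/4$. Fix a sequence of intervals with at least $h/4$ regular values.

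\medskip\noindent\textit{\underline{Step 3:} A regular value of $k$ gives the event $E_k$.}
Consider the exploration whose first step is $I_0$. Number the steps from there, and write $N_\sigma$ for its face sizes. Let $k$ be regular, and put $t=2^k$ and $J=\sqrt t$. The first $2t$ steps belong to $I_{k+A}$.

Let $U_\sigma$ be the dyadic interval of length $2^{-A}t$ containing step $\sigma$, and set
\[
g^+_\sigma=g\big(N_\sigma(U_\sigma)/(2^{-A/2}J)\big),\qquad g^-_\sigma=g\big(N_\sigma(I_{k+A})/(2^{A/2}J)\big).
\]
These are the summands of $\Phi(U_\sigma)$ and $\Phi(I_{k+A})$. We have $g^+_\sigma\ge g^-_\sigma$, and~\eqref{eq-even} gives
\[
\sum_{\sigma\in I_{k+A}}(g^+_\sigma-g^-_\sigma)\le\delta2^A\rho t .
\]
For $\sigma\in(t/2,2t]$, the inequality~\eqref{eq-monotone} gives $N_\sigma(I_{k+A})\le N_\sigma\le N_\sigma(U_\sigma)$. So $g^+_\sigma=1$ for big and medium steps, and $g^-_\sigma\le g^+_\sigma/2$ for steps which are not big. Hence
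\begin{equation}\label{eq-notbig}
\sum_{\sigma\in(t/2,2t]:\,N_\sigma<J}g^+_\sigma\le2\delta2^A\rho t=\frac{\min\{\eta,1\}}{50}\,\rho t .
\end{equation}
By~\eqref{eq-even}, the sums of $g^+_\sigma$ over $(t/2,t]$ and over $(t,2t]$ are within $\rho t/100$ of $\rho t/2$ and $\rho t$ respectively. Together with~\eqref{eq-notbig}, this shows that $0.4\rho t\le K\le0.6\rho t$. It also shows that $(t,2t]$ has at least $0.9\rho t\ge K$ big steps and at most $\eta K$ medium steps. Since $t\ge T^{1/2}$ and $\rho\ge T^{-1/100}$, we have $K\ge t^{0.9}$ for large $n$.

It remains to check $(iii)$. The first $2t$ steps are covered by at most $2^{A+2}$ of the intervals $U_\sigma$, and their values of $\Phi$ sum to at most $3\rho t$. Let $r\in[J/\Lambda,J]$ be an integer, so that $r\ge2^{-A/2}J$. Applying Lemma~\ref{lem-volume} to each of these intervals gives
\[
V_{2t}(r)\le C_0\big(3\rho t\sqrt r+2^{A+2}r\log n\big)\le10C_0K\sqrt r
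\]
for large $n$. Thus $E_k$ occurs for every regular $k$, which contradicts Step 1. \qed

\subsection{Proofs of Theorems~\ref{thm-largest}, \ref{thm-every} and~\ref{thm-origin}}\label{sec-proofs}

Let $\mathcal M[a,b]$ be the graph on $[a,b]$ whose edges are the arcs of the UIMS with both endpoints in $[a,b]$ and the segments between consecutive integers. We use two results of Borga, Gwynne and Park. For each $\zeta\in(0,1)$, each of the following holds outside an event whose probability decays faster than every negative power of $n$.
\begin{enumerate}[(D1)]
\item The diameter of $\mathcal M[1,2n]$ is at most $n^{1/d+\zeta}$. See the proof of Proposition 1.4 in~\cite[Section 4.3]{BGP}.
\item Some strand with all vertices in $[1,2n]$ has $\mathcal M[1,2n]$-diameter at least $n^{1/d-\zeta}$. See~\cite[Proposition 4.5]{BGP}.
\end{enumerate}

\begin{prop}\label{prop-uims}
There is $c_1>0$ such that, with probability $1-O(n^{-8})$, every strand with all vertices in $[1,2n]$ and with $\mathcal M[1,2n]$-diameter at least $n^{1/d-c_1}$ has at least $n^{1/2+c_1}$ vertices.
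\end{prop}

\begin{proof}
We may assume that $\varepsilon\le1$ in Proposition~\ref{prop-decay}. Put $c_0=\varepsilon/4$, $c_1=c_0/(4d)$ and $r=2\lfloor n^{1-c_0}/2\rfloor$. Work on the events of Lemma~\ref{lem-volume} and Proposition~\ref{prop-decay}. By (D1) and translation invariance, we may also assume that every interval of $r$ consecutive integers in $[1,2n]$ induces a graph of diameter at most $n^{(1-c_0)/d+c_1}$.

Consider a strand as in the statement, with $s$ steps. Let $M$ be the number of intervals $(ir,(i+1)r]$ that it meets. Since it is connected, its diameter is at most $M(n^{(1-c_0)/d+c_1}+1)$. Hence $M\ge n^{2c_1}/2$.

Divide the strand into intervals of $T$ steps and a remainder of fewer than $T$ steps. Since $r\ge\sqrt T$, Proposition~\ref{prop-decay} and~\eqref{eq-monotone} give $\sum_{\sigma\le s}g(N_\sigma/r)\le sT^{-\varepsilon}+T$. We also have $T\le\sqrt r$ and $V_s(r)\ge Mr$. Lemma~\ref{lem-volume} therefore yields
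\[
M\le C\big(s\,n^{-c_0}r^{-1/2}+\log n\big).
\]
Comparing the two bounds on $M$, we get $s\ge2n^{c_0}\sqrt r\ge n^{1/2+c_0/2}$ for large $n$. A strand with $s$ steps has at least $s$ vertices.
\end{proof}

Let $F_n$ be the event that no arc of the UIMS has exactly one endpoint in $[1,2n]$. Then $\PP[F_n]=w(2n)^2\asymp n^{-3}$. Conditionally on $F_n$, the arcs in $[1,2n]$ have the law of $\ms_n$.

\begin{proof}[Proof of Theorem~\ref{thm-every}]
Condition on $F_n$ in Proposition~\ref{prop-uims}. The exceptional probability becomes $O(n^{-5})$. Distances in $\mathcal M_n$ are at most those in its subgraph $\mathcal M[1,2n]$, so the proposition applies to every loop with $\mathcal M_n$-diameter at least $n^{1/d-c_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-largest}]
By (D2) and Proposition~\ref{prop-uims}, for large $k$ the interval $[1,2k]$ contains a strand with at least $k^{1/2+c_1}$ vertices with probability at least $1/2$. This event depends only on the parentheses in $[1,2k]$.

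Choose $\xi>0$ with $(1-\xi)(1/2+c_1)>1/2+c_1/2$, and take $k=\lfloor n^{1-\xi}\rfloor$. There are at least $\lfloor n^\xi\rfloor$ disjoint intervals of length $2k$ in $[1,2n]$. By independence, for large $n$,
\begin{equation}\label{eq-exists}
\PP\big[[1,2n]\text{ contains a strand with at least }n^{1/2+c_1/2}\text{ vertices}\big]\ge1-2^{-\lfloor n^\xi\rfloor}.
\end{equation}
Conditioning on $F_n$ multiplies the exceptional probability by $O(n^3)$. On $F_n$, the strand is part of a loop contained in $[1,2n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-origin}]
Given a large $k$, let $n=\lceil k^{2/(1+c_1)}\rceil$. By~\eqref{eq-exists}, with probability at least $1/2$ there are at least $k$ points of $[1,2n]$ whose components have at least $k$ vertices. By translation invariance,
\[
\PP[|\ell_0|\ge k]\ge\frac k{4n}\ge\frac18\,k^{-(1-c_1)/(1+c_1)} .
\]
Since $c_1<1$, the right side exceeds $k^{-1+c_1}$ for large $k$. Multiplying by $k^{-c_1}$ and summing over $k$ shows that $\EE[|\ell_0|^{1-c_1}]=\infty$.
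\end{proof}

\end{document}
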